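# Fast Computation of Nonlinear Wave Resonances in a Rectangular Basin

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

An ocean basin has infinitely many planetary-wave modes. When their amplitudes are small, the leading exchange of energy takes place inside resonant triads. To write down the slow dynamics one must know how many triads there are, where they lie and how strongly they are coupled.

Kartashova, Raab, Feurer, Mayrhofer and Schreiner [1] treated these questions for a rectangular basin by computer algebra. Their search uses the class method of [2, 3], which sorts the modes by a square-free index $q$ and examines each class separately. For wave numbers up to $D$ the admissible indices number a constant times $D^2/\sqrt{\log D}$, so the method needs at least that many steps. Parametrizations and searches are known for the periodic $\beta$-plane [4, 5, 6], where the dispersion function is rational and the Diophantine problem is different. For the basin we know of no faster algorithm and no proved growth rate.

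In this paper we show that:

- all triads with wave numbers up to $D$ can be listed deterministically in time $D(\log D)^{O(1)}$, which is optimal up to the power of the logarithm;
- their number lies between $D(\log D)^4$ and $D(\log D)^{O(1)}$, and the number of triads with period at most $T$ has exact order $T(\log T)^4$;
- the index of every triad is odd, as was observed in [1] and left open there;
- the interaction coefficients have a short closed form.

The counting method builds on work on quartic del Pezzo surfaces. The use of two complementary families of conics goes back to Salberger and to de la Bretèche and Browning [7]. Covering the points of a conic by lattices is due to Heath-Brown [8]. Sharp bounds for one fixed surface are in [9, 10]. Here each frequency ratio gives a different surface, and the task is to treat all of them uniformly and constructively.

## 2 Mathematical Background

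Let $L_x,L_y$ be fixed positive integers. The barotropic vorticity equation

$$\partial_t\Delta\psi+\beta\,\partial_x\psi=-\varepsilon J(\psi,\Delta\psi),\qquad J(f,g)=f_xg_y-f_yg_x,$$

with $\psi=0$ on the boundary of $[0,L_x]\times[0,L_y]$, has the linear modes

$$\varphi=\sin(ax)\sin(by)\,e^{i(\kappa x+\omega t)},\qquad a=\frac{\pi m}{L_x},\quad b=\frac{\pi n}{L_y},\quad \kappa=\sqrt{a^2+b^2},\quad \omega=\frac{\beta}{2\kappa},$$

where $m,n$ are positive integers. A *triad* consists of three modes, of which the first two may coincide, such that

$$\omega_1+\omega_2=\omega_3,\qquad \pm n_1\pm n_2\pm n_3=0\ \text{ for some signs}. \tag{1}$$

It is *primitive* if its six wave numbers have no common factor. Its *period* is the least common period of its three waves. The *index* $q$ of a mode is the square-free part of $(L_ym)^2+(L_xn)^2$.

Let $R(D)$ count the triads whose three modes lie in the domain $m,n\le D$. Let $R^*(D)$ count those with at least one mode there, and $R_{\rm per}(T)$ those with period at most $T$.

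Throughout, $C$ is an absolute constant that may change from line to line, $\tau$ is the divisor function, and $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Implied constants may depend on $L_x,L_y,\beta$ and an arbitrarily small $\epsilon>0$.

**Theorem 1.** *For large $D$ and $T$ the following hold.*

*(a) A deterministic algorithm lists all triads in the domain $m,n\le D$ in $O(D(\log D)^C)$ bit operations.*

*(b)* $D(\log D)^4\ll R(D)\le R^*(D)\ll D(\log D)^C$.

*(c)* $R_{\rm per}(T)\asymp T(\log T)^4$.

The proof is in Section 4, which is independent of Section 3.

## 3 Equations for Wave Amplitudes

### 3.1 Method Description

Conjugate the third mode, so that $\kappa_3<0$, and give the $b_j$ the signs from (1). Put

$$r_j=1/\kappa_j,\qquad \sigma=\kappa_1+\kappa_2+\kappa_3,\qquad K=\kappa_1\kappa_2\kappa_3 .$$

Then $\sum r_j=\sum b_j=0$. It follows that

$$\sum\kappa_j^2=\sigma^2,\qquad \sum\kappa_k^2\kappa_l^2=-2\sigma K,\qquad \kappa_k+\kappa_l=-Kr_j^2,\qquad Kr_j^3=1-\sigma r_j. \tag{2}$$

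We apply the multi-scale method of [1] to the real field $\sum(A_j\varphi_j+\bar A_j\bar\varphi_j)$. Multiplying the first-order equation by $\varphi_j$ and averaging gives

$$\dot{\bar A}_j=\alpha_jA_kA_l,\qquad \alpha_j=\frac{\int\varphi_j\,[J(\varphi_k,\Delta\varphi_l)+J(\varphi_l,\Delta\varphi_k)]}{\int|\nabla\varphi_j|^2}.$$

If the first two modes coincide and are counted once, $\alpha_3$ is to be halved.

The denominator equals $L_xL_y\kappa_j^2/2$. After integration by parts the numerator of $\alpha_3$ is $T_2-T_1$, where $T_j=\int\Delta\varphi_j\,J(\varphi_k,\varphi_l)$. Set

$$f_j=\sin(a_jx)e^{i\kappa_jx},\qquad I_j=\int_0^{L_x}f_jf_k'f_l'\,dx.$$

We have $\Delta\varphi_j=2i\kappa_j\partial_x\varphi_j$ and $\int_0^{L_y}\sin b_ky\,\sin b_ly\,\cos b_jy\,dy=-L_y/4$. Hence $T_j=\frac i2\kappa_jL_y(b_kI_k-b_lI_l)$, and therefore

$$\alpha_j=\frac{V}{\kappa_j^3},\qquad V=-\frac{iK}{L_x}\sum_j r_jb_jI_j. \tag{3}$$

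Proportionality to one common constant is familiar for conservative waves [11]. It remains to evaluate $V$.

For $\mathbf s\in\{\pm1\}^3$ put $p_j=\kappa_j+s_ja_j$ and $S=p_1+p_2+p_3$. The number

$$\eta=e^{iSL_x}=(-1)^{m_1+m_2+m_3}e^{i\sigma L_x}$$

does not depend on $\mathbf s$. Expanding the sines gives

$$I_j=-\frac18\sum_{\mathbf s}s_1s_2s_3\,p_kp_l\,\frac{\eta-1}{S}, \tag{4}$$

where $(\eta-1)/S$ is read as $iL_x$ if $S=0$.

### 3.2 Results

**Theorem 2.** *If $\Pi=\prod(\sigma\pm a_1\pm a_2\pm a_3)$ is nonzero, then*

$$V=\frac{16i(\eta-1)\,a_1a_2a_3K^2\,\Phi}{L_x\,\Pi},$$

*where*

$$\Phi=b_1b_2b_3\Big(\sigma\sum r_j^3b_kb_l-9\Big)-K\Big(\sum r_jb_j\Big)(b_1r_2-b_2r_1)^2 .$$

*Proof.* Put $a_0=\sigma$ and $X_\nu=a_\nu^2$ for $0\le\nu\le3$. Let $H=\sum X_\nu^2-2\sum_{\mu<\nu}X_\mu X_\nu$ and $H_\nu=\partial H/\partial X_\nu$. The product of the four values of $S$ with $s_1s_2s_3=\pm1$ is $\Pi_\pm=H\pm8a_0a_1a_2a_3$. Writing $\partial_\nu=\partial/\partial a_\nu$, we get

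$$\sum_{\mathbf s}\frac{s_1s_2s_3p_kp_l}{S}=(\kappa_k\kappa_l\partial_0+\kappa_la_k\partial_k+\kappa_ka_l\partial_l)\log\frac{\Pi_+}{\Pi_-}+a_ka_l\partial_j\log\Pi .$$

This equals $a_1a_2a_3/\Pi$ times

$$16\kappa_k\kappa_l(H-2X_0H_0)+16\sigma\kappa_l(H-2X_kH_k)+16\sigma\kappa_k(H-2X_lH_l)+4HH_j-128X_0X_kX_l .$$

Substitute $X_j=\kappa_j^2-b_j^2$. By (2) and $\sum b_j=0$,

$$H=8\sigma K+4\sum b_j^2(\sigma^2-\kappa_j^2),\qquad H_0=2\sum b_j^2,\qquad H_j=-4Z_j,$$

where $Z_j=\sigma^2-\kappa_j^2+b_kb_l$. The total coefficient of $H$ above becomes $16(2\kappa_k\kappa_l-b_kb_l)$. Now multiply by $r_jb_j$ and sum over $j$. Since $\sum r_j=0$, the result is $64a_1a_2a_3\Psi/\Pi$, with

$$\Psi=K\Big(\sum r_j^2b_j\Big)\Big(4\sigma K+\sum b_j^2(\sigma^2-2\kappa_j^2)\Big)+2\sigma\sum X_jZ_je_j-2\sigma^2\sum r_jb_jX_kX_l$$

and $e_j=b_kr_k\kappa_l+b_lr_l\kappa_k$. By (3) and (4) it suffices to prove $\Psi=2K\Phi$. We compare homogeneous parts in $b$, using (2).

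*Degree 1.* The three terms of $\Psi$ contribute $4\sigma K^2r_j^2$, $2\sigma K^2r_j^3(\sigma-2\kappa_j)$ and $-2\sigma^2K^2r_j^3$ to the coefficient of $b_j$. Their sum is zero.

*Degree 5.* Since $\sum b_je_j=-\sum b_kb_l$, this part is

$$2\sigma b_1b_2b_3\sum(1-\sigma r_j)b_kb_l=2\sigma Kb_1b_2b_3\sum r_j^3b_kb_l .$$

*Degree 3.* A cubic form on the plane $\sum b_j=0$ is determined by its values at four non-proportional points. At $b=(1,-1,0)$ the three terms give $r_1-r_2$ times

$$-2K\kappa_3,\qquad 2\sigma(K-\sigma\kappa_3^2),\qquad 2\sigma^2\kappa_3^2,$$

with total $-2K^2r_3^2(r_1-r_2)$. The two cyclic shifts of this point are analogous. At $b=(r_1,r_2,r_3)$ we have $e_j=2r_j+\sigma r_j^2$. With $\theta=\sigma^3/K$ the three terms give

$$-18-6\theta,\qquad -10\theta-4\theta^2,\qquad 16\theta+4\theta^2,$$

with total $-18$. All four values agree with those of the cubic part of $2K\Phi$. ∎

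Suppose the common index is $q>1$. Then $\sigma/\pi$ is a nonzero rational multiple of $\sqrt q$, so $\Pi\ne0$ and $\eta\ne1$. Such a triad is coupled exactly when $\Phi\neq0$.

In the unit square with $q=1$ we have $\kappa_j/\pi\equiv m_j+n_j \pmod 2$, and hence $\eta=1$. Such a triad is uncoupled unless $\Pi=0$. In that case (3) and (4) give $V$ directly.

For the triad $\{(2,4),(4,2),(1,2)\}$ in the unit square, take $\kappa=\pi\sqrt5\,(2,2,-1)$ and $b=\pi(4,-2,-2)$. Then $\Phi=36\pi^3$, $\Pi=-126720\pi^8$, and

$$\alpha_3=\frac{32\sqrt5}{11}\,\pi\left(\sin3\sqrt5\pi-i(1+\cos3\sqrt5\pi)\right).$$

This is the value computed in [1]. However, (3) gives $\alpha_1=\alpha_2=-\alpha_3/8$, whereas [1] reports zeros. The ansatz used there omits the conjugate modes.

Explicit coefficients were given earlier in [12], and part of a machine-generated formula is displayed in [13]. What Theorem 2 adds is the factored form and the resulting vanishing criterion.

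## 4 Resonance Conditions

The map $(m,n)\mapsto(L_ym,L_xn)$ embeds the triads of the basin into those of the unit square. The map $(m,n)\mapsto(L_xm,L_yn)$ is an embedding in the opposite direction. Both change wave numbers and periods by constant factors, and the image of the first is recognized by divisibility. We may therefore assume $L_x=L_y=1$.

### 4.1 Method Description

Represent the modes by Gaussian integers $z_j=\pm m_j\pm in_j$, with signs such that

$$\operatorname{Im}(z_1+z_2+z_3)=0. \tag{5}$$

Squaring the frequency condition shows that $|z_1z_2|$ is rational. After ordering the first two modes we thus have

$$\omega_1:\omega_2:\omega_3=w_1:w_2:w_3,\qquad w_1\le w_2,\qquad w_3=w_1+w_2=:W,$$

with pairwise coprime positive integers $w_j$. The integer $w_j^2|z_j|^2$ does not depend on $j$, so it is divisible by $(w_1w_2w_3)^2$. Hence

$$|z_j|^2=E\,d_j^2,\qquad d_j=w_kw_l, \tag{6}$$

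for a positive integer $E$ whose square-free part is $q$. Note that $d_1\ge W^2/2$. Exactly one $w_j$ is even, so exactly one $d_j$ is odd.

**Theorem 3.** *The index of every triad is odd.*

*Proof.* Suppose $E$ is $2^{2s+1}$ times an odd number. Then every $z_j/2^s$ is a Gaussian integer. For the odd $d_j$ its norm is $2$ modulo $4$, so its imaginary part is odd. The other two norms are divisible by $8$, so those imaginary parts are even. This contradicts (5). ∎

Fix $w=(w_1,w_2,w_3)$ and $Y\ge1$. Consider Gaussian integers $c_1,c_2,c_3,u_0,u_1$ with

$$|c_j|=d_j,\qquad 0<|u_0u_1|^2\le Y.$$

Put $\xi=u_0\bar u_1$ and

$$P_1=c_1u_0u_1,\qquad P_2=c_2\xi-\overline{c_3\xi},\qquad Mx=P_1\bar x+P_2x.$$

We view $M$ as an integer matrix acting on $\mathbb Z[i]=\mathbb Z^2$. Its determinant is

$$Q(\xi)=|P_2|^2-|P_1|^2=g|\xi|^2-2\operatorname{Re}(c_2c_3\xi^2),\qquad g=d_2^2+d_3^2-d_1^2,$$

and $g$ is odd. We call $(c_1,c_2,c_3,u_0,u_1)$ a *seed* if the entries of $M$ have no common factor. A *completion* of the seed is a pair of primitive vectors $x,y\in\mathbb Z[i]$ with

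$$\operatorname{Im}(\bar y\,Mx)=0,\qquad |x||y|\le X:=Y/|\xi|. \tag{7}$$

It defines

$$z_1=c_1u_0u_1\bar x\bar y,\qquad z_2=c_2u_0\bar u_1x\bar y,\qquad z_3=c_3u_0\bar u_1\bar xy. \tag{8}$$

These numbers satisfy (6) with $E=|u_0u_1xy|^2\le Y^2$. The equation in (7) is exactly (5).

**Lemma 1.** *Every primitive triad with ratio $w$ and $E\le Y^2$ arises from a seed and a completion.*

*Proof.* If $4\mid E$, then $2$ divides every $z_j$. A prime $p\equiv3\pmod4$ dividing $E$ also divides every $z_j$. With Theorem 3, this shows that all prime factors of $E$ split in $\mathbb Z[i]$. By unique factorization we can write $z_j=c_jv_j$ with $|c_j|=d_j$ and $|v_j|^2=E$.

Let $p=\varpi\bar\varpi$ divide $E$ exactly $\nu$ times. Each $v_j$ then has $\nu$ factors equal to $\varpi$ or $\bar\varpi$. Arrange these in $\nu$ columns of three entries. Every column has one of the forms

$$(u,u,u),\quad (u,\bar u,\bar u),\quad(\bar u,u,\bar u),\quad(\bar u,\bar u,u).$$

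Collect the columns of each form over all $p$, and absorb units into the $c_j$. This gives (8). The vectors $x,y$ are primitive because the triad is.

Interchanging $(u_0,u_1)$ with $(x,y)$, and replacing $c_1,c_3$ by $-\bar c_1,-\bar c_3$, turns $(z_1,z_2,z_3)$ into $(-\bar z_1,z_2,-\bar z_3)$. This preserves (5) and the triad. So we may assume $|u_0u_1|\le|xy|$, which gives $|u_0u_1|^2\le Y$.

Finally, suppose a prime $p$ divides all entries of $M$. It is odd, since $Q(\xi)$ is odd. As $M1=P_1+P_2$ and $Mi=i(P_2-P_1)$, it divides $P_1$ and $P_2$. Thus $p\mid z_1$ and

$$c_2\xi\equiv\overline{c_3\xi}\pmod p. \tag{9}$$

Taking norms, $p$ divides $d_1^2|\xi|^2$ and $(d_2^2-d_3^2)|\xi|^2$. The numbers $d_1=w_2w_3$ and $d_2^2-d_3^2=w_1^2(w_3^2-w_2^2)$ are coprime. So some Gaussian prime $\varpi\mid p$ divides $\xi$. By (9) and its conjugate, $\bar\varpi$ also divides both $c_2\xi$ and $c_3\xi$. Hence $p$ divides $z_2$ and $z_3$, contradicting primitivity. ∎

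The algorithm has five steps.

- **Step 1.** List all $w$ with $d_1\le2D$. For each, put $Y=2D/d_1$.
- **Step 2.** For each $w$, list all seeds.
- **Step 3.** Factor, in one batch, the numbers $Q(\xi)$ of all seeds with $6Y^3>W^2$.
- **Step 4.** Find the completions of each seed by Lemma 3 below, and form (8).
- **Step 5.** Keep the primitive triads with nonzero wave numbers in the domain, remove repetitions, and add their multiples in the domain.

By (6) and Lemma 1, the output is the complete solution set.

### 4.2 Analysis of the Steps

#### 4.2.1 The Determinant

**Lemma 2.** *As a binary quadratic form in $\xi$, $Q$ is primitive and has non-square discriminant. The quartic form $F=|\xi|^2Q(\xi)$ is primitive and has no repeated factor and no rational linear factor.*

*Proof.* Write $c_2c_3=B_1+iB_2$. Then

$$Q(s+it)=(g-2B_1)s^2+4B_2st+(g+2B_1)t^2 .$$

The discriminant is $4(4d_2^2d_3^2-g^2)$, and the bracket is $3$ modulo $4$.

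A prime dividing all three coefficients is odd and divides $g$, $B_1$ and $B_2$. It then divides exactly one $w_j$, hence exactly two of the $d_j$. This contradicts its dividing $g$.

Since $c_2c_3\neq0$, the irreducible forms $Q$ and $|\xi|^2$ are not proportional. ∎

In particular $M$ is invertible. Let $\sigma_1\ge\sigma_2$ be its singular values. Then $\sigma_1=|P_1|+|P_2|$ and $\sigma_1\sigma_2=|Q(\xi)|$, so

$$\tfrac12W^2|\xi|\le\sigma_1\le3W^2|\xi|,\qquad \ell(\xi):=\log\frac{2\sigma_1}{\sigma_2}\le\log\frac{18W^4|\xi|^2}{|Q(\xi)|}. \tag{10}$$

#### 4.2.2 Completing One Seed

An *operation* will mean $(\log 2WY)^{O(1)}$ bit operations.

**Lemma 3.** *(i) A seed has*

$$O\left(\tau(|Q(\xi)|)\,\ell(\xi)\Big(1+\frac{Y}{W^2|\xi|^2}\Big)\right) \tag{11}$$

*completions. Given the factorization of $Q(\xi)$, they can be listed in this many operations.*

*(ii) If $6Y^3\le W^2$, a seed has $O(1)$ completions. They can be listed in $O(1)$ operations without factoring.*

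*Proof.* (i) Since $y$ is primitive, $Mx=\pm\lambda y$ for a positive integer $\lambda$. Applying the adjugate of $M$ shows that $\lambda\mid Q(\xi)$, because $x$ is primitive. The Smith form of $M$ is $\operatorname{diag}(1,|Q(\xi)|)$. Hence

$$\Lambda_\lambda=\{x:\ Mx\equiv0 \bmod\lambda\}$$

has index $\lambda$ in $\mathbb Z^2$.

Choose an integral power $t$ of $2$ with $t\le|Mx|/|x|<2t$. Then $\sigma_2/2<t\le\sigma_1$, which leaves $O(\ell(\xi))$ choices. Moreover

$$t^2|x|^2+|Mx|^2\le3t|x||Mx|\le3t\lambda\lceil X\rceil .$$

This is an ellipse of area

$$\frac{3\pi t\lambda\lceil X\rceil}{\sqrt{(t^2+\sigma_1^2)(t^2+\sigma_2^2)}}\ll\frac{\lambda X}{\sigma_1}.$$

Compute a Gauss-reduced basis $v_1,v_2$ of $\Lambda_\lambda$ for the norm whose unit ball is this ellipse. If $\|v_2\|>1$, only $\pm v_1$ can be primitive points of the ellipse. Otherwise its lattice points have coordinates $O(1/\|v_1\|)$ and $O(1/\|v_2\|)$, which gives $O(X/\sigma_1)$ candidates. Each $x$ determines $\pm y$. Summing over $\lambda$ and $t$, and using (10), proves (11).

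(ii) The equation in (7) is linear in the integer matrix $yx^{\mathsf T}$. Its coefficients are the entries of $M$, up to sign and order. It therefore defines a rank-three lattice in $\mathbb Z^4$ whose covolume is the Euclidean norm of those entries, which is at least $\sigma_1\ge W^2/2$.

Take an LLL-reduced basis $v_1,v_2,v_3$ [14]. Its Gram–Schmidt vectors satisfy $|v_1^*|\le2|v_3^*|$ and $|v_2^*|\le\sqrt2|v_3^*|$. Thus $|v_3^*|^3>W^2/6\ge Y^3$. The matrix $yx^{\mathsf T}$ has norm $|x||y|\le Y$, so it lies in the plane spanned by $v_1,v_2$.

Since $\det M\ne0$, the determinant is a nondegenerate ternary quadratic form on the lattice. It cannot vanish identically on a plane. Solving one quadratic equation therefore gives the at most two directions of rank-one matrices in this plane. Each determines $x$ and $y$ up to sign. ∎

#### 4.2.3 Summing over the Seeds

Define a multiplicative function by $h(p^\nu)=\min\{2^\nu,(\nu+1)^3\}$. It is submultiplicative, $h(p)=2$, and $h(n)\ll n^\epsilon$. Comparing prime by prime gives

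$$\#\{(u_0,u_1):u_0\bar u_1=\xi\}\cdot\tau(|Q(\xi)|)\le4h(|F(\xi)|). \tag{12}$$

We use the following cases of Corollary 1 and Theorem 1 of de la Bretèche and Browning [15]. Let $F$ be a primitive binary quartic form with nonzero discriminant and $F(1,0)F(0,1)\ne0$. Let $\|F\|$ be its largest coefficient in modulus, let $\rho(p)$ count its zeros in $\mathbb P^1(\mathbb F_p)$, and put $\mathcal E(U)=\prod_{4<p\le U}(1+\rho(p)/p)$. Then

$$\sum_{\substack{|s|\le U_1,\ |t|\le U_2\\(s,t)\neq0}}h(|F(s,t)|)\ll\|F\|^\epsilon\Big(U_1U_2\,\mathcal E(\min U_i)+(\max U_i)^{1+\epsilon}\Big). \tag{13}$$

Also, for fixed $\delta\in(0,1)$ there is a constant $C_\delta$ such that, if $U\ge C_\delta U^{4\delta}\|F\|^\delta$,

$$\sum_{1\le s,t\le U}h(|F(s,t)|)\ll_\delta U^2\,\mathcal E(U)\prod_{p\mid\operatorname{disc}F}(1+1/p)^{C}. \tag{14}$$

**Lemma 4.** *Let $G(U)=\sum_{0<|\xi|\le U}h(|F(\xi)|)\,\ell(\xi)$ for $U\ge1$. Then*

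$$G(U)\ll W^\epsilon U^2(\log2U)^2 .$$

*If $W^2<6U^6$, then also $G(U)\ll U^2(\log2U)^C$.*

*Proof.* We have $\|F\|\ll W^4$. Let $\chi$ be the Kronecker symbol of the discriminant of $Q$. By Lemma 2 it is a non-principal character of modulus $O(W^8)$, and $\rho(p)\le2+\chi_{-4}(p)+\chi(p)$ for odd $p$. The standard bound $L(s,\chi)\ll\log 2W$ for $s\ge1$ gives

$$\sum_{p\le U}\frac{\chi(p)}p=\log L\Big(1+\frac1{\log 2U},\chi\Big)+O(1)\le\log\log 2W+O(1).$$

Hence $\mathcal E(U)\ll(\log2W)(\log2U)^2$.

Let $\mathcal B_\nu$ be the set of $\xi$ with $0<|\xi|\le U$ and $|Q(\xi)|\le4^{-\nu}|\xi|^2$. It is empty unless $2^\nu\le U$. By (10),

$$\ell(\xi)\ll\log 2W+\#\{\nu\ge1:\xi\in\mathcal B_\nu\}.$$

By (13), the term $\log2W$ contributes $O(W^\epsilon U^2(\log2U)^2)$.

Next, $Q(\xi)/|\xi|^2=g-2d_2d_3\cos(2\arg\xi+\text{const})$. So the arguments of the points of $\mathcal B_\nu$ lie in $O(1)$ arcs of length $O(2^{-\nu})$. Thus $\mathcal B_\nu$ is covered by $O(1)$ sets $U\mathcal R$, where $\mathcal R$ is a rectangle centered at $0$ with sides of orders $1$ and $2^{-\nu}$.

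The successive minima of $\mathcal R$ satisfy $\mu_1\gg1$ and $\mu_1\mu_2\asymp2^\nu$. Choose a basis of $\mathbb Z^2$ attaining them. In this basis the points of $U\mathcal R$ have coordinates $O(U/\mu_1)$ and $O(U/\mu_2)$. The coefficients of $F$ become $O(2^{4\nu}W^4)$, and $\rho$ is unchanged. Therefore (13) gives

$$\sum_{\xi\in\mathcal B_\nu}h(|F(\xi)|)\ll(2^\nu W)^\epsilon\left(2^{-\nu}U^2(\log2U)^2+U^{1+\epsilon}\right).$$

Summing over $2^\nu\le U$ proves the first bound.

If $W^2<6U^6$, then $\|F\|\ll U^{12}$ and $\ell(\xi)\ll\log2U$. The claim is trivial for bounded $U$. For large $U$, apply (14) with $\delta=1/32$ in each quadrant, and use $\prod_{p\mid n}(1+1/p)\ll\log 2|n|$. The axes contribute $O(U^{1+\epsilon})$. ∎

**Proposition 5.** *The number of primitive triads with ratio $w$ and $E\le Y^2$ is*

$$\ll\tau(w_1w_2w_3)^4\;Y\min\left\{W^\epsilon(\log2Y)^3,\ (\log2Y)^C\right\}. \tag{15}$$

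*The same bound holds for the number of seeds and, given the factorizations, for the operations in Step 4. The number of all triads with ratio $w$ and $E\le Y^2$ satisfies (15) with one more factor $\log2Y$.*

*Proof.* There are at most $\prod4\tau(d_j^2)\le64\,\tau(w_1w_2w_3)^4$ triples $(c_1,c_2,c_3)$. Fix one. There are $O(Y\log2Y)$ pairs $(u_0,u_1)$. If $6Y^3\le W^2$, Lemma 3(ii) gives the bound.

Otherwise, by (12) and the first bound of Lemma 4, the sum of (11) over the seeds is

$$\ll G(\sqrt Y)+\frac{Y}{W^2}\sum_{1\le 2^\nu\le2\sqrt Y}\frac{G(2^\nu)}{4^\nu}\ll G(\sqrt Y)+Y(\log2Y)^3 .$$

Both bounds of Lemma 4 apply to $G(\sqrt Y)$, and (15) follows.

Finally, every triad is $n$ times a primitive one with $E\le(Y/n)^2$. Summing over $n\le Y$ costs a factor $O(\log2Y)$. ∎

### 4.3 Results

We now prove Theorem 1.

#### 4.3.1 Upper Bounds

We have $w_2\ge w_3/2$ and $\tau(w_2)^4\tau(w_3)^4\le\tau(w_2)^8+\tau(w_3)^8$. The usual moment bounds for $\tau$ therefore give

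$$\sum_{w_1\le w_2\le2D}\frac{\tau(w_1w_2w_3)^4}{w_1w_2}\ll(\log D)^C. \tag{16}$$

The third mode of a triad has the smallest modulus. If any mode lies in the domain, then (6) gives $\sqrt E\le2D/(w_1w_2)$. Proposition 5 and (16) yield $R^*(D)\ll D(\log D)^C$.

By (6), $\omega_j=\beta w_j/(2\pi\sqrt E\,w_1w_2w_3)$. The period is thus $4\pi^2\sqrt E\,w_1w_2w_3/\beta$. The first alternative in Proposition 5 gives

$$R_{\rm per}(T)\ll T(\log T)^4\sum_w\frac{W^{\epsilon}}{w_1W^2}\ll T(\log T)^4 .$$

#### 4.3.2 Running Time

In Step 1 we have $W\le2\sqrt D$ and $Y\le2D/(w_1w_2)$. The $c_j$ are generated from a table of the Gaussian factorizations of the integers up to $2\sqrt D$. By Proposition 5 and (16), Steps 1, 2 and 4 take $O(D(\log D)^C)$ bit operations. So does Step 5, by sorting and the upper bound for $R(D)$.

For Step 3, combine (10) with $Y\le4D/W^2$ to get

$$|Q(\xi)|\le9W^4Y\le144D^2 .$$

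It therefore suffices to find the prime factors up to $12D$, since any remaining cofactor is $1$ or a prime.

We use Bernstein's batch method [16]. Form the product tree of the numbers to be factored, and start at the root with all primes up to $12D$. At each node, use a remainder tree to retain those primes from the parent's list that divide the number at the node. The product of the retained primes divides that number. With fast arithmetic, each of the $O(\log D)$ levels therefore costs $O(D(\log D)^C)$ bit operations. This proves (a).

#### 4.3.3 Lower Bounds

We use Theorem 1.1 of Browning and Sofos [10]; the case needed here was first proved in [9]. Let a smooth intersection of two quadrics in $\mathbb P^4_{\mathbb Q}$ have a rational point, a conic defined over $\mathbb Q$, and Picard rank $\varrho$ over $\mathbb Q$. Then the number of its rational points of height at most $B$, outside its lines, is $\asymp B(\log B)^{\varrho-1}$ for large $B$.

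The ratio $w=(1,1,2)$ gives the surface

$$\mathcal S:\quad m_1^2+n_1^2=m_2^2+n_2^2=4\left(m_3^2+(n_1+n_2)^2\right).$$

Put $z_1=m_1+in_1$, $z_2=m_2+in_2$ and $z_3=m_3-i(n_1+n_2)$. The quadrics containing $\mathcal S$ are $t_1|z_1|^2+t_2|z_2|^2+4t_3|z_3|^2$ with $\sum t_j=0$. Their determinant is $4t_1t_2t_3(t_1t_2-4t_3^2)$. It has five distinct zeros, so $\mathcal S$ is smooth.

The planes $z_1=z_2$, $z_1=2z_3$ and $z_2=2z_3$ cut $\mathcal S$ in smooth conics $\mathcal C_1,\mathcal C_2,\mathcal C_3$ defined over $\mathbb Q$:

$$m_1^2-15n_1^2=4m_3^2,\qquad 4(m_1^2-m_2^2)=5n_1^2,\qquad 4(m_2^2-m_1^2)=5n_2^2 .$$

Any two of these planes meet only at $(m_1:n_1:m_2:n_2:m_3)=(2:0:2:0:1)$, which lies on $\mathcal S$. Hence $\mathcal C_j\cdot\mathcal C_k=1$. For the hyperplane class $\mathcal H$ we have $\mathcal H^2=4$ and $\mathcal H\cdot\mathcal C_j=2$. Adjunction gives $\mathcal C_j^2=0$. The four classes $\mathcal H$ and $2\mathcal C_j-\mathcal H$ thus have Gram matrix $\operatorname{diag}(4,-4,-4,-4)$, and so $\varrho\ge4$.

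The points with $m_1m_2m_3n_1n_2(n_1+n_2)=0$ lie on finitely many curves. Each such curve that is not a line has $O(B)$ rational points of height at most $B$. Every remaining point of height at most $B$ gives a primitive triad with wave numbers at most $2B$, and each triad arises $O(1)$ times. So there are $\gg B(\log B)^3$ such triads. Including their multiples gives

$$R(D)\gg\sum_{n\le\sqrt D}\frac Dn\Big(\log\frac Dn\Big)^3\gg D(\log D)^4 .$$

All these triads have period $O(D)$, so $R_{\rm per}(T)\gg T(\log T)^4$. This completes the proof of Theorem 1. ∎

## 5 Structure of the Solution Set

As in [1], two triads are connected if they share a mode, and a *cluster* is a connected component. Sorting the output by modes and running a graph search finds all clusters of the domain within the time bound of Theorem 1(a).

**Corollary.** *For all positive integers $L_x,L_y$ the following hold.*

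*(i) Of the $D^2$ modes in the domain, only $O(D(\log D)^C)$ belong to a triad, even if partners outside the domain are allowed.*

*(ii) A mode $(m,n)$ belongs to $O((m+n)^\epsilon)$ triads.*

*(iii) There is an infinite connected chain of triads with all interaction coefficients nonzero.*

*Proof.* Part (i) follows from the bound for $R^*(D)$.

For (ii), pass to the unit square. The equation $m^2+n^2=E(w_kw_l)^2$ leaves $O((m+n)^\epsilon)$ choices of $E$ and $w$. Each choice fixes the norms of the two partners. These norms are polynomially bounded in $m+n$, so each has $O((m+n)^\epsilon)$ representations as a sum of two squares.

For (iii), take the triads

$$2^s\{(2L_x,4L_y),\ (4L_x,2L_y),\ (L_x,2L_y)\},\qquad s=0,1,2,\dots$$

Consecutive triads share a mode. Each has $q=5$ and $\Phi=36\cdot8^s\pi^3\ne0$, so Theorem 2 applies. ∎

For the unit square, the first four members of this chain appear in [1]. For $(L_x,L_y)=(11,29)$, where [1] reports no solutions, the first member is $\{(22,116),(44,58),(11,58)\}$.

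## 6 Discussion

- The class method needs at least of order $D^2/\sqrt{\log D}$ steps, while Theorem 1(a) needs $D(\log D)^{O(1)}$. By Theorem 1(b), any algorithm needs at least of order $D(\log D)^4$ steps to write its output.
- When triads are ordered by period, the order of growth is determined exactly. When they are ordered by wave number, a gap in the power of the logarithm remains. Proposition 5 shows that the triads in the domain with $W\le W_0$ number $O(W_0^\epsilon D(\log D)^4)$. We expect $R(D)\asymp D(\log D)^4$, but have not proved it.
- The running time is an asymptotic bound. The exponent $C$ has not been optimized, and no implementation or timings are reported.
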